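# Steffens' bound for Seshadri constants without families of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steffens proved that on a smooth complex projective surface of Picard number one, the ample generator $L$ satisfies $\varepsilon(L,x)\ge\lfloor\sqrt{L^2}\rfloor$ at a very general point. We give a short self-contained proof. It uses no Hilbert scheme and no family of curves: we take an equation of a single curve with as few terms as possible and differentiate its coefficients. We also shorten Steffens' computation of the Seshadri constant $4/3$ of an irreducible principally polarized abelian surface.

## 1. Introduction

Varieties are complex, and curves are reduced and irreducible. The Seshadri constant of an ample line bundle $L$ at a point $x$ of a smooth projective variety is
$$\varepsilon(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\operatorname{mult}_xC}.$$

The main result of Steffens' paper is the following [St, Proposition 1].

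**Theorem A.** *Let $X$ be a smooth projective surface of Picard number one, and let $L$ be an ample generator of its Néron–Severi group modulo torsion. Let $\alpha$ be an integer with $\alpha^2\le L^2$. Then*
$$\varepsilon(L,x)\ge\alpha$$
*for all but countably many $x\in X$, and in particular for very general $x$. If $L^2$ is a square, then $\varepsilon(L,x)=\sqrt{L^2}$ for all but countably many $x$.*

Its companion [St, Proposition 2] shows that $\alpha$ cannot be replaced by a real number.

**Theorem B.** *Let $(J,\Theta)$ be the Jacobian of a hyperelliptic curve of genus $g\ge2$. For every $x\in J$,*
$$\varepsilon(\Theta,x)\le\frac{2g}{g+1}<\sqrt[g]{g!}.$$
*On every irreducible principally polarized abelian surface, $\varepsilon(\Theta,x)=4/3$.*

We prove both theorems in full. Propositions 3 and 4 of [St] are separate results and are not treated here.

### Previous work

Steffens deduces Theorem A from an inequality of Ein and Lazarsfeld [EL]: a curve $C$ that moves in a nontrivial family, keeping a point of multiplicity $m$, satisfies
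$$C^2\ge m(m-1).\tag{1}$$
The simplest complete proof of Theorem A known to me combines [St] with [EL] (see also [La2, §5.2]). It has five steps.

1. Using Hilbert schemes, show that the pointed curves violating the bound form countably many algebraic families.
2. Assuming the theorem false, extract a nontrivial one-parameter family $(C_t,x_t)$, and pass to a parameter at which the Kodaira–Spencer section of $\mathcal O_{C_t}(C_t)$ is nonzero.
3. Compute in local coordinates, following the moving point $x_t$, that this section vanishes there to order at least $m-1$.
4. Count zeros to obtain (1).
5. Conclude by an integrality argument.

The inequality was sharpened by Xu [Xu], and then by Knutsen–Syzdek–Szemberg [KSS] and Bastianelli [Ba]. For nonsquare $L^2$ this led to better bounds than Theorem A, due to Szemberg [Sz] and Farnik–Szemberg–Szpond–Tutaj-Gasińska [FSST]. These arguments also use families of curves, and we do not reprove their refinements. Lazarsfeld [La1] extended the upper bound of Theorem B to curves of any gonality.

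### What is new

The novelty is in the proof. Inequality (1) itself cannot be avoided. Indeed, if $L^2=\alpha^2$ with $\alpha>0$, and $C\equiv dL$, then both (1) and the desired bound $L\cdot C\ge\alpha m$ say exactly that $m\le\alpha d$.

What can be avoided is the family. We prove (1) directly for each individual curve outside an explicit countable list.

- Steps 1 and 2 are replaced by the observation that differentiating the coefficients of a monic polynomial removes a term.
- Step 3 becomes the Leibniz rule. There are no local coordinates and no moving point.
- Steps 4 and 5 remain, and are due to Ein–Lazarsfeld and Steffens respectively.

No result about Seshadri constants, parameter spaces or deformations is quoted.

For Theorem B we use Steffens' curve, and the gain is smaller. He proves that its parametrization is birational, using Riemann–Hurwitz and the hypothesis that $J$ has Picard number one. We note that the degree of the parametrization cancels, so both that step and that hypothesis can be dropped.

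The ingredients have a history. Differentiating equations in parameter directions is the idea of [EL] and [EKL]. Using derivations of the ground field to detect fields of definition is standard in differential algebra [Ko, Bu, Gi]. Choosing a relation with fewest terms is the classical device from Artin's treatment of Galois theory. I have not found these combined to prove (1) or Theorem A.

## 2. Proof of Theorem A

Let $X\subset\mathbb P^N$ be a smooth projective surface. Choose finitely many homogeneous generators of its ideal, and let $k\subset\mathbb C$ be a countable algebraically closed field containing their coefficients. The homogeneous coordinate ring of $X$ is
$$R=R_0\otimes_k\mathbb C,$$
where $R_0$ is the quotient of $k[z_0,\dots,z_N]$ by these generators. Fix a $k$-basis $(e_i)$ of $R_0$ consisting of monomials. It is also a $\mathbb C$-basis of $R$.

Call a curve on $X$ a *$k$-curve* if some nonzero form in $R_0$ vanishes on it. Since $R_0$ is countable, there are only countably many $k$-curves.

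**Lemma.** *Let $C\subset X$ be a curve that is not a $k$-curve. Let $x\in C$ and $m=\operatorname{mult}_xC$. Then $C^2\ge m(m-1)$.*

*Proof.* Among the nonzero forms in $R$ that vanish on $C$, choose
$$F=\sum a_ie_i$$
with the fewest terms, and scale it so that one coefficient is $1$. Since $C$ is not a $k$-curve, some coefficient $a_j$ is transcendental over $k$. Choose a derivation $\partial$ of $\mathbb C$ with $\partial|_k=0$ and $\partial a_j=1$. (Complete $a_j$ to a transcendence basis and extend $\partial/\partial a_j$ through the remaining algebraic extension.)

Let $\partial$ act on $R$ as the derivation $1\otimes\partial$. Then $\partial F=\sum(\partial a_i)e_i$ is a nonzero form with fewer terms than $F$. Hence
$$\partial F\text{ does not vanish identically on }C.\tag{2}$$

By the quotient rule, $\partial$ acts on rational functions on $X$ and preserves every local ring $\mathcal O_{X,p}$. If $f$ is a local equation of $C$ and $u$ is a regular function, the Leibniz rule gives
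$$\partial(uf)|_C=(u\,\partial f)|_C.\tag{3}$$

Taking $u$ to be a unit in (3) shows that the functions $(\partial f)|_C$ transform as the local equations $f$ do. They therefore define a section $s$ of $\mathcal O_C(C)$.

This section is nonzero. Near any point of $C$ we can write $F/z^n=uf$, where $n=\deg F$ and $z$ is a homogeneous coordinate not vanishing at that point. Since $\partial z=0$, equation (3) gives $(u\,\partial f)|_C=((\partial F)/z^n)|_C$, which is nonzero by (2).

Finally, a local equation $f$ at $x$ lies in $\mathfrak m_x^m$, so $\partial f\in\mathfrak m_x^{m-1}$ by the Leibniz rule. The degree of $\mathcal O_C(C)$ is the length of the zero scheme of $s$. Counting only the contribution of $x$ gives
$$C^2=\deg\mathcal O_C(C)\ \ge\ \dim_{\mathbb C}\mathcal O_{X,x}/(f,\partial f)\ \ge\ m(m-1).\qquad\blacksquare$$

The last inequality is the usual lower bound for a local intersection number. For completeness, if $f\in\mathfrak m_x^a$ and $h\in\mathfrak m_x^b$, then counting dimensions modulo $\mathfrak m_x^{a+b}$ gives
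$$\dim\mathcal O_{X,x}/(f,h)\ge\tbinom{a+b+1}{2}-\tbinom{b+1}{2}-\tbinom{a+1}{2}=ab.$$

*Proof of Theorem A.* We may take $\alpha=\lfloor\sqrt{L^2}\rfloor\ge1$. Let $\Sigma$ be the set of singular points of $k$-curves. It is countable. Let $x\notin\Sigma$, and let $C$ be a curve with multiplicity $m\ge1$ at $x$. By hypothesis, $C\equiv dL$ for an integer $d\ge1$.

If $m\le\alpha d$, then
$$L\cdot C=dL^2\ge d\alpha^2\ge\alpha m.$$

Otherwise $m-1\ge\alpha d\ge1$. Then $C$ is singular at $x$, so it is not a $k$-curve, and the Lemma gives
$$d\,(L\cdot C)=C^2\ge m(m-1)\ge d\,\alpha m.$$

In both cases $L\cdot C\ge\alpha m$. Thus $\varepsilon(L,x)\ge\alpha$.

The last assertion follows from the standard bound $\varepsilon(L,x)\le\sqrt{L^2}$, whose proof we recall. Let $0<t<\sqrt{L^2}$ be rational. Since $h^0(nL)\sim n^2L^2/2$, we have $h^0(nL)>\binom{nt+1}{2}$ for large $n$ with $nt\in\mathbb Z$. So some $D\in|nL|$ has multiplicity at least $nt$ at $x$. Summing over the components of $D$ gives $nL^2=L\cdot D\ge\varepsilon(L,x)\,nt$. Now let $t\to\sqrt{L^2}$. $\blacksquare$

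**Remarks.**

1. The derivation $\partial$ is not $\mathbb C$-linear and need not preserve $\mathfrak m_x$. The construction of $s$ requires only that it send regular functions to regular functions and satisfy the Leibniz rule.

2. The proof locates the exceptional points. Since $k$ is algebraically closed, every $k$-curve is defined over $k$, and so are its singular points. Hence $\Sigma\subset X(k)$. For example, if $X\subset\mathbb P^N$ is defined over $\overline{\mathbb Q}$, the conclusion of Theorem A holds at every non-algebraic point.

## 3. Proof of Theorem B

We use the following textbook facts [BL, Chapters 2 and 11].

- On an abelian variety, multiplication by two, written $[2]$, is étale, and $[2]^*M\equiv4M$ for every divisor $M$.
- The Abel–Jacobi map $a:B\to J$ of a smooth curve of genus $g\ge2$ is an embedding, and $\Theta\cdot a(B)=g$. If $g=2$, then $a(B)\equiv\Theta$.
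- An irreducible principally polarized abelian surface is the Jacobian of a smooth curve of genus two. Such a curve is hyperelliptic.

Translations preserve numerical classes, so we may take $x=0$.

Let $B$ be the hyperelliptic curve, $\iota$ its involution, and $w$ one of the $2g+2$ fixed points of $\iota$. Put $a(p)=[p-w]$ and $\varphi=[2]\circ a$. Since $p+\iota p\sim2w$, we have $\varphi(p)=[p-\iota p]$. So $\varphi^{-1}(0)$ consists of exactly the $2g+2$ fixed points. The differential of $\varphi$ is nowhere zero, and
$$\deg\varphi^*M=4\,M\cdot a(B)\tag{4}$$
for every divisor $M$ on $J$.

**Upper bound.** Let $\Gamma=\varphi(B)$, and let $e$ be the degree of $B\to\Gamma$. By (4), $e\,(\Theta\cdot\Gamma)=4g$.

Since $d\varphi$ never vanishes, all branches of $\Gamma$ are smooth and $B$ is unramified over the normalization of $\Gamma$. Thus $\Gamma$ has $\operatorname{mult}_0\Gamma$ branches at $0$, and $e$ points of $B$ lie over each. This gives $e\operatorname{mult}_0\Gamma=2g+2$. The degree $e$ cancels:
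$$\frac{\Theta\cdot\Gamma}{\operatorname{mult}_0\Gamma}=\frac{2g}{g+1}.\tag{5}$$

Hence $\varepsilon(\Theta,0)\le 2g/(g+1)$. Comparing the geometric and harmonic means of $1,\dots,g$ gives the remaining inequality:
$$\sqrt[g]{g!}>\frac{g}{1+\frac12+\dots+\frac1g}\ge\frac{g}{1+\frac{g-1}{2}}=\frac{2g}{g+1}.$$

**Equality for $g=2$.** Let $D\ne\Gamma$ be a curve with multiplicity $m\ge1$ at $0$. Then $\varphi^*D$ is an effective divisor with multiplicity at least $m$ at each of the six fixed points. By (4),
$$4\,\Theta\cdot D=\deg\varphi^*D\ge6m.$$
So every curve through $0$ other than $\Gamma$ has ratio at least $3/2$, while $\Gamma$ has ratio $4/3$ by (5). Therefore $\varepsilon(\Theta,0)=4/3$. $\blacksquare$
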